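\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\orb}{\mathrm{orb}}

\title{A short proof of the phase transition of the interchange process on the Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the interchange process each vertex of a graph holds one particle, and neighbouring particles trade places at random times. Mi\l{}o\'s and \c{S}eng\"ul proved that on the Hamming graph $H(2,n)$ the cycles at time $\beta n^2$ have length $O(\log n)$ if $\beta<1/2$, while for $\beta>1/2$ cycles of length at least $n^{2-\varepsilon}$ cover a positive fraction of the vertices. We give a short proof, based on the insertion of one transposition and a first moment count of trees. The same proof shows that the long cycles are macroscopic and determines the fraction they cover.
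\end{abstract}

\section{Introduction and main results}

Put one particle on each vertex of a finite graph $(V,E)$. Give the edges independent Poisson clocks of rate $1/|E|$, and exchange the particles at the ends of an edge whenever its clock rings. Writing $\sigma_t(v)$ for the position at time $t$ of the particle that started at $v$, we obtain a random permutation $\sigma_t$ of $V$. The family $(\sigma_t:t\geq0)$ is the \emph{interchange process}.

Interest in its cycles goes back to T\'oth's work on the quantum Heisenberg ferromagnet~\cite{Toth}. Long cycles were found on trees by Angel~\cite{Angel} and Hammond~\cite{Hammond}, on the complete graph by Schramm~\cite{Schramm} (see also Berestycki~\cite{Ber}), on the hypercube by Koteck\'y, Mi\l{}o\'s and Ueltschi~\cite{KMU}, and on random regular graphs by Poudevigne-Auboiron~\cite{Pou}. Infinite cycles on $\mathbb Z^d$ at large times were obtained by Elboim and Sly~\cite{ES} for $d\geq5$, and very recently by Klippel~\cite{Kli} for $d\geq3$.

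Our graph is the Hamming graph $H=H(2,n)$, $n\geq2$. Its vertex set is $V=\{0,\dots,n-1\}^2$, and two distinct vertices are adjacent when they share a row or a column. Let $V_t(k)$ be the union of the cycles of $\sigma_t$ of length at least $k$.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and let $t=\beta n^2$.
\begin{enumerate}
\item[(i)] If $\beta<1/2$, there is a constant $C>0$ such that
\[
\lim_{n\to\infty}\P\big(|V_t(C\log n)|=0\big)=1.
\]
\item[(ii)] If $\beta>1/2$, let $\zeta$ be the positive solution of $1-\zeta=e^{-2\beta\zeta}$. Whenever $k=k(n)\to\infty$ and $k/n^2\to0$, we have $|V_t(k)|/n^2\to\zeta$ in probability. In particular, for all $\varepsilon>0$ and $C\in(0,\zeta)$,
\begin{equation}\label{eq:MS}
\lim_{n\to\infty}\P\big(|V_t(n^{2-\varepsilon})|\geq Cn^2\big)=1.
\end{equation}
Moreover, for all $C\in(0,\zeta)$,
\begin{equation}\label{eq:macro}
\lim_{c\downarrow0}\liminf_{n\to\infty}\P\big(|V_t(cn^2)|\geq Cn^2\big)=1.
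\end{equation}
\end{enumerate}
\end{theorem}

Part (i) and \eqref{eq:MS}, with an unspecified constant $C$, make up the main theorem of Mi\l{}o\'s and \c{S}eng\"ul~\cite{MS}. The existence of macroscopic cycles for all $\beta>1/2$ is due to Adamczak, Kotowski and Mi\l{}o\'s~\cite{AKM}. To our knowledge these are the only earlier proofs that reach the threshold $1/2$; the comparison method of Alon and Kozma~\cite{AK}, see also~\cite{HS}, needs $\beta$ to be large.

Our contribution is a simpler proof. Both \cite{MS} and \cite{AKM} explore a cycle with the cyclic random walk, control the interaction of this walk with its past, and deduce tail bounds on how often a cycle meets a row. They then follow the splitting and merging of cycles in time, through a sequence of length scales. The proof below has no exploration of cycles, no sprinkling and no induction on scales, and it concerns only the permutation at time $t$. Its outside inputs are the Mecke formula, the Efron--Stein inequality and the survival probability of a Poisson branching process.

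\subsection{Heuristics and outline}

Everything is expressed through one number: the probability $q(k)$ that a given neighbour of a vertex $u$ is among the first $k$ images of $u$ under $\sigma_t$.

We first show that $q(k)\to0$ for $k=o(n^2)$. Suppose that the orbit of $u$ reaches a vertex $x$ in the row of $u$ within $k$ steps. One extra transposition, between $x$ and a random vertex of its column, has a fair chance of sending the orbit away from that row for $\sqrt k$ steps. An orbit of $k$ steps has room for only $\sqrt k=o(n)$ such excursions, so it is unlikely that one of them starts at $x$. The extra transposition cannot make an unlikely event likely, and therefore reaching $x$ was unlikely in the first place.

Next we compare cycles with the percolation formed by the edges that have rung. When $q(k)$ is small, the cycles of length at most $k$ span few edges of $H$, and their particles are seldom swapped with those of other cycles. The set visited by the particles of such a cycle is then connected, and almost all of its many boundary edges are closed. Large sets of this kind are exponentially rare in supercritical percolation. Hence few vertices lie both in a large cluster and in a cycle of length at most $k$.

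Several of the ideas have precedents. That long excursions prevent a cycle from accumulating in a row is the central idea of~\cite{MS}. Comparing cycles with clusters through the probability of splitting off a short cycle comes from~\cite{Schramm}, and the edges spanned by a cycle are also counted in~\cite{Pou}. Lemma~\ref{lem:insert} is related to an argument in~\cite{Kli}, where a transposition at a random location, realised by extra Poisson points, is shown to have little effect on the law of the permutation. The tree count in Lemma~\ref{lem:trap} is a standard tool in percolation; see for instance~\cite{EKK}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} sets up the notation. We bound $q(k)$ in Section~\ref{sec:iso} and compare cycles with clusters in Section~\ref{sec:lengths}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:open} discusses the scope of the argument.

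\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Poissonian construction}

Let $\lambda=2\beta$, and let $d=2(n-1)$ be the degree of $H$, so that $|E|=n^2d/2$ and $t/|E|=\lambda/d$. We rescale the time interval $[0,t]$ to $[0,1]$. The rings then form a Poisson process $\cB$ on $E\times[0,1]$ with rate $\lambda/d$ on each edge. Its points are called \emph{bridges}. The permutation $\sigma=\sigma_t$ is the product of the transpositions given by the bridges, with earlier bridges acting first.

The Mecke formula~\cite[Theorem 4.1]{LP} states that, for measurable $f\geq0$,
\begin{equation}\label{eq:mecke}
\E\sum_{b\in\cB}f(b,\cB)=\frac{\lambda}{d}\sum_{\{v,w\}\in E}\int_0^1\E f\big((\{v,w\},s),\,\cB\cup\{(\{v,w\},s)\}\big)\,\mathrm ds.
\end{equation}

Call an edge \emph{open} if it carries a bridge, and \emph{closed} otherwise. The graph $G$ of open edges is a bond percolation on $H$ with parameter $p=1-e^{-\lambda/d}\leq\lambda/d$. Let $V^G(m)$ be the union of its components with at least $m$ vertices. Particles move along open edges, so every cycle of $\sigma$ lies in one component, and $V_t(m)\subset V^G(m)$.

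\subsection{Orbits and symmetry}

For a permutation $\pi$ of $V$ and an integer $k\geq1$, let
\[
\orb^k_\pi(v)=\{\pi(v),\pi^2(v),\dots,\pi^k(v)\}.
\]
We omit the subscript when $\pi=\sigma$. The law of $\cB$ is unchanged if we permute the rows, permute the columns, or exchange the two coordinates. Hence
\[
q(k):=\P\big(x\in\orb^k(u)\big)
\]
is the same for all ordered pairs $(u,x)$ of adjacent vertices. The same symmetries give
\begin{align}
q(k)&\leq k/(n-1),\label{eq:sym1}\\
\P\big(y\in\orb^k(u)\big)&\leq k/(n-1)^2&&\text{if $u$ and $y$ share neither a row nor a column},\label{eq:sym2}\\
\P\big(\orb^k(y)\cap L\neq\emptyset\big)&\leq k/(n-1)&&\text{if $L$ is a row and $y\notin L$}.\label{eq:sym3}
\end{align}
Indeed, $k$ steps of an orbit meet at most $k$ vertices and at most $k$ rows, and in the three cases the target is one of $n-1$, $(n-1)^2$ and $n-1$ equally likely ones.

In Sections~\ref{sec:iso} and~\ref{sec:lengths} we assume that $\lambda>1$.

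\section{Isoperimetry of cycles}\label{sec:iso}

The bound \eqref{eq:sym1} says nothing once $k\geq n$. Here we replace it by one that is useful for all $k=o(n^2)$. We begin by showing that an extra transposition at a given vertex cannot make a rare event common.

\begin{lemma}\label{lem:insert}
For every $x\in V$ and every set $\cA$ of permutations of $V$,
\[
\frac1d\sum_{w:\,\{x,w\}\in E}\P\big(\sigma\circ(x\,w)\in\cA\big)^2\leq4\,\P(\sigma\in\cA).
\]
\end{lemma}

\begin{proof}
Call a bridge $(\{x,w\},s)$ \emph{initial} if no bridge touches $x$ or $w$ before time $s$. There is at most one initial bridge at $x$. Its transposition commutes with all earlier ones, so adding an initial bridge to $\cB$ turns $\sigma$ into $\sigma\circ(x\,w)$. An added bridge $(\{x,w\},s)$ fails to be initial with probability at most $2\lambda s$.

Put $a_w=\P(\sigma\circ(x\,w)\in\cA)$. Applying \eqref{eq:mecke} to the number of initial bridges at $x$, counted on the event $\{\sigma\in\cA\}$, we get
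\[
\P(\sigma\in\cA)\geq\frac\lambda d\sum_{w}\int_0^1(a_w-2\lambda s)_+\,\mathrm ds=\frac1{4d}\sum_wa_w^2,
\]
where the equality uses $a_w\leq2\lambda$.
\end{proof}

\begin{lemma}\label{lem:q}
For every integer $\ell\geq1$,
\[
q(\ell^2)\leq6\Big(\frac{\ell}{n-1}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Write $k=\ell^2$, $q=q(k)$ and $\eta=\ell/(n-1)$. We may assume that $\eta\leq1$. Fix distinct vertices $u,x$ in a row $L$. Let $D$ be the column of $x$, and let $y$ be uniform in $D$ and independent of $\cB$. We estimate from both sides the probability
\[
a=\P\big(y\neq x,\ \sigma\circ(x\,y)\in\cA\big),\qquad\text{where}\quad
\cA=\big\{\pi:\ x\in\orb^k_\pi(u),\ \orb^\ell_\pi(x)\cap L=\emptyset\big\}.
\]

\emph{Upper bound.} Consider the indices $j\in\{1,\dots,k\}$ for which $\sigma^j(u)$ is in $L$ but its next $\ell$ images are not. These indices are more than $\ell$ apart, so there are at most $\ell$ of them. By symmetry between the $n-1$ vertices of $L\setminus\{u\}$, it follows that $\P(\sigma\in\cA)\leq\eta$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:insert} give
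\begin{equation}\label{eq:upper}
a^2\leq\frac1n\sum_{w\in D\setminus\{x\}}\P\big(\sigma\circ(x\,w)\in\cA\big)^2\leq\frac{4d}{n}\,\eta\leq8\eta.
\end{equation}

\emph{Lower bound.} Let $\cR=\{x\in\orb^k(u)\}$, an event of probability $q$. Let $W$ be the union of the cycles of $\sigma$ longer than $\ell$, and put $\rho=|W\cap D|/n$. If $\cR$ holds and $x\notin W$, then $x\in\orb^\ell(u)$, which by \eqref{eq:sym1} has probability at most $\eta$. Symmetry between the vertices of $D$ gives $\P(x\in W\mid\rho)=\rho$, so $\P(x\in W,\ \rho<q/2)\leq q/2$. Therefore $\P(\cR,\ \rho\geq q/2)\geq q/2-\eta$. Given $\cB$, the vertex $y$ lies in $W$ with probability $\rho$, and so
\[
\P(\cR,\ y\in W)\geq\frac q2\Big(\frac q2-\eta\Big)\geq\frac{q^2}{4}-\eta.
\]
From this event we remove the three events
\[
\{y=x\},\qquad\{y\neq x,\ y\in\orb^k(u)\},\qquad\{y\neq x,\ \orb^\ell(y)\cap L\neq\emptyset\}.
\]
By \eqref{eq:sym2} and \eqref{eq:sym3}, their probabilities are at most $1/n$, $\eta^2$ and $\eta$, so each is at most $\eta$.

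On what remains, $\pi=\sigma\circ(x\,y)$ belongs to $\cA$. Indeed, the $\sigma$-orbit of $u$ reaches $x$ within $k$ steps without passing through $y$, so the $\pi$-orbit does the same. Also, the vertices $\sigma(y),\dots,\sigma^\ell(y)$ lie outside $L$, and differ from $y$ because $y\in W$. Hence $\pi^j(x)=\sigma^j(y)\notin L$ for $1\leq j\leq\ell$.

Thus $a\geq q^2/4-4\eta$. Together with \eqref{eq:upper} this gives $q^2\leq16\eta+12\sqrt\eta\leq28\sqrt\eta$.
\end{proof}

\section{Cycle lengths and percolation clusters}\label{sec:lengths}

We regard a cycle $\gamma$ of $\sigma$ as a set of vertices, and call the particles that start in $\gamma$ \emph{its particles}. Let $i(\gamma)$ be the number of edges of $H$ with both ends in $\gamma$. Let $b(\gamma)$ be the number of bridges at which exactly one of the two swapped particles belongs to $\gamma$. Both quantities are controlled by $q$.

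\begin{lemma}\label{lem:count}
For every integer $k\geq1$,
\[
\E\sum_{\gamma:\,|\gamma|\leq k}\Big(b(\gamma)+\frac{i(\gamma)}{d}\Big)\leq(\lambda+1)\,n^2q(k).
\]
\end{lemma}

\begin{proof}
If both ends of an edge $\{v,w\}$ lie in one cycle of length at most $k$, then $v\in\orb^k(w)$. So the terms $i(\gamma)/d$ contribute at most $|E|q(k)/d\leq n^2q(k)$.

The sum of the $b(\gamma)$ counts bridges $(\{v,w\},s)$ with a marked end $v$ that have the following property: the particle at $v$ just before time $s$ belongs to a cycle of length at most $k$, and the particle at $w$ belongs to another cycle. To apply \eqref{eq:mecke}, fix $v,w,s$ and add this bridge to $\cB$. Write $\sigma=\alpha'\circ\alpha$, where $\alpha$ and $\alpha'$ are the products over the times before and after $s$. The new permutation is $\alpha'\circ(v\,w)\circ\alpha$, and the two swapped particles start at $\alpha^{-1}(v)$ and $\alpha^{-1}(w)$.

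Conjugating by $\alpha$, the property says that the cycle of $v$ under $\pi\circ(v\,w)$, where $\pi=\alpha\circ\alpha'$, has some length $j\leq k$ and avoids $w$. This cycle is then $v,\pi(w),\dots,\pi^{j-1}(w)$, and $\pi^j(w)=v$. So $v\in\orb_\pi^k(w)$. Now $\pi$ has the law of $\sigma$, because shifting time modulo $1$ preserves the law of $\cB$. The property therefore has probability at most $q(k)$, and the terms $b(\gamma)$ contribute at most $(\lambda/d)\cdot2|E|\,q(k)=\lambda n^2q(k)$.
\end{proof}

Since $\lambda e^{1-\lambda}<1$, we can fix $\delta\in(0,1/3)$, depending only on $\lambda$, such that
\[
\theta:=e\lambda\,(e/\delta)^{\delta}\,e^{-\lambda(1-3\delta)}<1.
\]
For disjoint $A,B\subset V$ let $E(A,B)$ be the set of edges of $H$ between $A$ and $B$. Call $A\subset V$ a \emph{trap} if it induces a connected subgraph of $G$ and has a subset $S$, with $|S|\leq\delta|A|$, such that $E(A\setminus S,A^c)$ consists of at least $(1-3\delta)d|A|$ edges, all closed.

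\begin{lemma}\label{lem:trap}
A given vertex lies in a trap of size $r$ with probability at most $\theta^r$.
\end{lemma}

\begin{proof}
We take a union bound over a spanning tree of the trap, rooted at the given vertex, and over $S$. A tree with $r$ vertices is determined by listing, for each of its vertices in breadth-first order, which of the $d$ incident edges lead to children. So the number of trees is at most
\[
\binom{rd}{r-1}\leq d^{r-1}\frac{r^r}{r!}\leq d^{r-1}e^r.
\]
The number of sets $S$ is at most $\sum_{j\leq\delta r}\binom rj\leq\delta^{-\delta r}(1+\delta)^r\leq(e/\delta)^{\delta r}$. For each choice, $r-1$ specified edges must be open and at least $(1-3\delta)dr$ other specified edges must be closed. This has probability at most $(\lambda/d)^{r-1}e^{-\lambda(1-3\delta)r}$. The product of the three bounds is $\theta^r/\lambda$.
\end{proof}

The next lemma is deterministic. It connects traps with the quantities in Lemma~\ref{lem:count}.

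\begin{lemma}\label{lem:cycle}
Let $m\geq2/\delta$. If a cycle $\gamma\subset V^G(m)$ is not contained in a trap of size at least $m$, then
\[
|\gamma|\leq m\Big(b(\gamma)+\frac{i(\gamma)}{d}\Big).
\]
\end{lemma}

\begin{proof}
Colour the particles of $\gamma$ red and all others white. Let $A\supset\gamma$ be the set of vertices ever visited by a red particle. The particle that starts at $v$ follows an open path to $\sigma(v)$. These paths join up into one closed walk, so $A$ induces a connected subgraph of $G$.

Let $S\subset A$ be the set of ends of the bridges counted by $b(\gamma)$, so that $|S|\leq2b(\gamma)$. The colour at a vertex outside $S$ never changes, so each vertex of $A\setminus S$ holds a red particle at all times. Hence $A\setminus S\subset\gamma$, and all edges of $E(A\setminus S,A^c)$ are closed.

If $|A|<m$, then $A$ is not a whole component of $G$, so some open edge leaves $A$. Then $S\neq\emptyset$, and $|\gamma|<m\leq m\,b(\gamma)$.

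If $|A|\geq m$, then $A$ is not a trap. So either $|S|>\delta|A|$, in which case $2b(\gamma)>\delta|A|$, or $|S|\leq\delta|A|$ and
\[
(1-3\delta)d|A|>|E(A\setminus S,A^c)|\geq d|A\setminus S|-d|S|-2i(\gamma)\geq(1-2\delta)d|A|-2i(\gamma),
\]
in which case $2i(\gamma)/d>\delta|A|$. Both alternatives give the claim, since $|\gamma|\leq|A|$ and $2/\delta\leq m$.
\end{proof}

A vertex of $V^G(m)\setminus V_t(k)$ lies either in a trap of size at least $m$, or in a cycle of length at most $k$ to which Lemma~\ref{lem:cycle} applies. Lemmas~\ref{lem:count} and~\ref{lem:trap} therefore give, for all integers $k\geq1$ and $m\geq2/\delta$,
\begin{equation}\label{eq:compare}
\frac1{n^2}\,\E\big|V^G(m)\setminus V_t(k)\big|\leq\frac{\theta^m}{1-\theta}+(\lambda+1)\,m\,q(k).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Subcritical phase}

This part is the usual comparison with percolation. Let $\lambda<1$, and explore the component of a given vertex in $G$ by breadth-first search. If it has more than $r$ vertices, then processing the first $r$ of them tests at most $rd$ edges and finds at least $r$ open ones. By Markov's inequality applied to $\lambda^{-X}$, with $X\sim\mathrm{Bin}(rd,\lambda/d)$, this has probability at most
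\[
\P(X\geq r)\leq\lambda^r\Big(1+\frac{1-\lambda}{d}\Big)^{rd}\leq(\lambda e^{1-\lambda})^r.
\]
A union bound over the $n^2$ vertices shows that $V^G(C\log n)$ is empty with probability tending to $1$, provided $C>2/(\lambda-1-\log\lambda)$. Its subset $V_t(C\log n)$ is then empty too.

\subsection{Supercritical phase}

Let $\lambda>1$, and let $\zeta_m$ be the probability that a Galton--Watson tree with Poisson$(\lambda)$ offspring has at least $m$ vertices. As $m\to\infty$, the numbers $\zeta_m$ decrease to the survival probability, which is $\zeta$. We need one standard fact about $G$.

\begin{lemma}\label{lem:perc}
For fixed $m$, we have $|V^G(m)|/n^2\to\zeta_m$ in $L^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Run the breadth-first search from a vertex until it ends or has found at least $m$ vertices. Each step tests between $d-m$ and $d$ new edges, and $pd\to\lambda$. So the numbers of vertices found in successive steps converge in law to independent Poisson$(\lambda)$ variables, and $\E|V^G(m)|/n^2\to\zeta_m$.

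The Efron--Stein inequality~\cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of its expected squared changes when one variable is resampled. Resampling an edge changes its state with probability at most $2p$, and then changes $|V^G(m)|$ by at most $2m$. Hence $\operatorname{Var}|V^G(m)|\leq4m^2p|E|\leq2\lambda m^2n^2$.
\end{proof}

Fix an integer $m\geq2/\delta$, and let $k=k(n)\to\infty$ be integers. For large $n$ we have $V_t(k)\subset V^G(m)$, so \eqref{eq:compare} and Lemma~\ref{lem:perc} give
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}\E\bigg|\frac{|V_t(k)|}{n^2}-\zeta\bigg|\leq(\zeta_m-\zeta)+\frac{\theta^m}{1-\theta}+(\lambda+1)\,m\limsup_{n\to\infty}q(k).
\end{equation}
Since $q$ is non-decreasing, Lemma~\ref{lem:q} with $\ell=\lceil\sqrt k\,\rceil$ shows that
\[
\limsup_{n\to\infty}q(k)\leq6\limsup_{n\to\infty}(k/n^2)^{1/8}.
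\]
If $k/n^2\to0$, the last term of \eqref{eq:final} vanishes, and letting $m\to\infty$ proves that $|V_t(k)|/n^2\to\zeta$ in $L^1$. Taking $k=\lceil n^{2-\varepsilon}\rceil$ gives \eqref{eq:MS} for $\varepsilon<2$, and larger $\varepsilon$ follow by monotonicity.

If $k=\lceil cn^2\rceil$, the last term of \eqref{eq:final} is at most $6(\lambda+1)mc^{1/8}$. Letting first $c\downarrow0$ and then $m\to\infty$, we obtain \eqref{eq:macro} from Markov's inequality. \qed

\section{Open questions and discussion}\label{sec:open}

The rows and columns of $H$ were used only to bound $q$. Sections~\ref{sec:lengths} and~\ref{sec:proof} apply to any sequence of $d$-regular graphs, with $d\to\infty$, whose automorphisms act transitively on ordered pairs of neighbours; one replaces $n^2$ by $|V|$. On such graphs, for $\lambda>1$, we get $|V_t(k)|/|V|\to\zeta$ in probability whenever $k\to\infty$ and $q(k)\to0$. On the complete graph $q(k)\leq k/d$, and this recovers Schramm's result~\cite{Schramm} that macroscopic cycles fill almost all of the giant component. On the hypercube $\{0,1\}^d$, the corresponding statement would follow from $q(k)\to0$ for all $k=o(2^d)$. We do not know how to prove this.

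Lemma~\ref{lem:q} is an averaged estimate, and we do not expect its exponent to be sharp. It does not recover the isoperimetric bounds of~\cite{MS,AKM}, which hold for all cycles at once, and we have not treated the cycle-weighted measures of~\cite{AKM}. It would be interesting to know whether similar insertion arguments identify the limit law of the macroscopic cycle lengths on $H$ for every $\beta>1/2$. This law is expected to be Poisson--Dirichlet, as it is on the complete graph~\cite{Schramm} and on tori of dimension at least three at large times~\cite{Kli}.

{\small
\begin{thebibliography}{99}

\bibitem{AKM} R. Adamczak, M. Kotowski and P. Mi\l{}o\'s. Phase transition for the interchange and quantum Heisenberg models on the Hamming graph. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 273--325.

\bibitem{AK} G. Alon and G. Kozma. Comparing with octopi. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

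\bibitem{Angel} O. Angel. Random infinite permutations and the cyclic time random walk. \emph{Discrete Math. Theor. Comput. Sci. Proc.} AC (2003), 9--16.

\bibitem{Ber} N. Berestycki. Emergence of giant cycles and slowdown transition in random transpositions and $k$-cycles. \emph{Electron. J. Probab.} 16 (2011), 152--173.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{ES} D. Elboim and A. Sly. Infinite cycles in the interchange process in five dimensions. arXiv:2211.17023.

\bibitem{EKK} J. Erde, M. Kang and M. Krivelevich. Expansion in supercritical random subgraphs of the hypercube and its consequences. arXiv:2111.06752.

\bibitem{Hammond} A. Hammond. Sharp phase transition in the random stirring model on trees. \emph{Probab. Theory Related Fields} 161 (2015), 429--448.

\bibitem{HS} J. Hermon and J. Salez. The interchange process on high-dimensional products. arXiv:1905.02146.

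\bibitem{Kli} A. Klippel. Infinite cycles and the Poisson--Dirichlet law for random interchange. arXiv:2612.42698.

\bibitem{KMU} R. Koteck\'y, P. Mi\l{}o\'s and D. Ueltschi. The random interchange process on the hypercube. \emph{Electron. Commun. Probab.} 21 (2016). arXiv:1509.02067.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MS} P. Mi\l{}o\'s and B. \c{S}eng\"ul. Existence of a phase transition of the interchange process on the Hamming graph. \emph{Electron. J. Probab.} 24 (2019), no.~64, 1--21. arXiv:1605.03548.

\bibitem{Pou} R. Poudevigne-Auboiron. Macroscopic cycles for the interchange and quantum Heisenberg models on random regular graphs. arXiv:2209.13370.

\bibitem{Schramm} O. Schramm. Compositions of random transpositions. \emph{Israel J. Math.} 147 (2005), 221--243.

\bibitem{Toth} B. T\'oth. Improved lower bound on the thermodynamic pressure of the spin $1/2$ Heisenberg ferromagnet. \emph{Lett. Math. Phys.} 28 (1993), 75--84.

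\end{thebibliography}
}

\end{document}
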